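\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sN}{\mathscr N}
\newcommand{\sT}{\mathscr T}
\newcommand{\sU}{\mathscr U}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\dom}{\mathscr D}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

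\begin{document}
\title[Automatic regularity and regular extensions]{Automatic regularity and regular extensions of operators in Hilbert $C^*$--modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operator in a Hilbert $C^*$--module is semiregular if it and its adjoint are densely defined. Spectral theory and $KK$--theory need the stronger property of regularity. Pal asked for which $C^*$--algebras every closed semiregular operator is regular, and for which ones it has at least a regular extension.

We answer both questions. The modules in which regularity is automatic are determined without any countability assumption, and every other module carries a selfadjoint operator which is not regular.

For countably generated modules we give a necessary and sufficient condition for a given operator to have a regular extension, and we determine the modules in which every semiregular operator has one. The standard module over a simple $\sigma$--unital $C^*$--algebra has this property if and only if the algebra is elementary or purely infinite.

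We also determine the representations in which regularity can be tested, and we prove the conjecture of Kaad and Lesch on $\sA$--convex sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be a Hilbert $C^*$--module over a $C^*$--algebra $\sA$. Unbounded operators in such modules entered $KK$--theory with Baaj--Julg \cite{BaaJul} and the theory of quantum groups with Woronowicz \cite{Wor}. For the basic facts we refer to Lance \cite{Lan}.

An operator $S$ whose domain is a dense submodule of $E$ is \emph{semiregular} if $S^*$ is densely defined. It is \emph{regular} if, moreover, it is closed and $1+S^*S$ has dense range. Resolvents, the bounded transform and the functional calculus all depend on this last condition. For $\sA=\C$ it is redundant, by a theorem of von Neumann. For $\sA=C[0,1]$ it is not: Hilsum \cite{Hil} found a selfadjoint operator which is not regular.

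\textsc{Pal} set out to locate the border between these two kinds of behavior. He reduced the matter to the case $E=\sA$ in \cite{Pal1}, and in the introduction of \cite{Pal2} he formulated the problem thus:
\begin{quote}
for what class of $C^*$-algebras is a closed semiregular operator regular (or admits regular extension)?
\end{quote}
The present paper answers both parts of this question.

Let us first recall what is known. For $E=\sA$ regularity is automatic if $\sA$ is commutative or consists of compact operators \cite{Pal1}. If $\sA$ is an essential extension of the compacts with commutative or unital quotient, then $S^{**}$ is regular \cite{Pal2}. A criterion for the existence of regular extensions over liminal algebras is given in \cite[Sec.~6]{Pal1}. Frank--Sharifi \cite{FraSha} treat a different problem, in which the adjoint is not assumed to be densely defined and all modules over $\sA$ are considered at once.

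The strongest general result is the Local--Global Principle of Pierrot \cite{Pie} and Kaad--Lesch \cite{KL,KL2}. It reduces the regularity of $S$ to a property of the localizations $S^\pi$, which are Hilbert space operators attached to the irreducible representations $\pi$ of $\sA$. In \cite{KL} it is used to prove automatic regularity for finitely generated modules over commutative algebras, and to analyze the examples of Hilsum and Pal. It does not tell us at which $\pi$ something can actually go wrong, nor whether the damage can be repaired by extending the operator. This is governed by the following three notions.

\begin{dfn}\label{d:main}
An irreducible representation $\pi$ of $\sA$ is called
\begin{enumerate}
\item \emph{$E$--finite} if $h^\pi$ is invertible for every positive adjointable operator $h$ in $E$ with dense range, and \emph{$E$--infinite} otherwise;
\item \emph{discrete} if there is a projection $e\in\sA$ with $e\sA e=\C e$ and $\pi(e)\neq0$;
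\item \emph{persistent} if for every sequence $b_n\in\sA_+\setminus\ker\pi$ there is a $b\in\sA_+\setminus\ker\pi$ which, for each $k$, is a limit of finite sums $\sum_{n\ge k}c_n^*b_nc_n$ with $c_n\in\sA$.
\end{enumerate}
\end{dfn}

For countably generated $E$, finiteness just means that the image of the algebra $\sK(E)$ of compact operators under localization at $\pi$ is unital (Proposition \ref{p:infinite}). Condition (3) says that in the Cuntz semigroup $[b]$ lies below every tail of $\sum_n[b_n]$.

\begin{theorem}[Automatic regularity]\label{i:auto}
For an arbitrary Hilbert $\sA$--module $E$ the following are equivalent:
\begin{enumerate}
\item Every closed semiregular operator in $E$ is regular.
\item Every selfadjoint operator in $E$ is regular.
\item Every $E$--infinite irreducible representation of $\sA$ is discrete.
\end{enumerate}
\end{theorem}

In Pal's setting, where $E=\sA$ is separable, this reads as follows. Divide $\sA$ by the ideal generated by the projections $e$ with $e\sA e=\C e$. Regularity is automatic if and only if all primitive quotients of the resulting algebra are unital.

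The second part of the question needs a new invariant. For a semiregular operator $S$ consider all norm limits
\begin{equation}\label{eq:asymp}
 b=\lim_{n\to\infty}\inn{Sx_n,Sx_n},\qquad x_n\in\dom(S),\quad x_n\to0 .
\end{equation}
They form the positive cone of an ideal $\sJ(S)\subset\sA$, which we call the \emph{asymptotic ideal} of $S$. Our main tool says that a failure of regularity can be repaired exactly when it is confined to this ideal.

\begin{theorem}[Extension Theorem]\label{i:ext}
A semiregular operator $T$ in a countably generated module has a regular extension if and only if $T^*$ is regular modulo $\sJ(T^*)$.
\end{theorem}

Together with the construction behind Theorem \ref{i:auto} this gives

\begin{theorem}\label{i:all}
Let $E$ be countably generated. Every semiregular operator in $E$ has a regular extension if and only if every $E$--infinite irreducible representation of $\sA$ is persistent.
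\end{theorem}

The outcome is clearest for a simple algebra $\sA$ and a countably generated module with $\sK(E)$ nonunital (Corollary \ref{c:simple}). If $\sA$ is elementary, then regularity is automatic. If $\sA$ is purely infinite, then it is not, but every closed semiregular operator lies between two regular ones. In all remaining cases there is a selfadjoint operator without any regular extension. So the extension theory of unbounded operators detects pure infiniteness.

Two further results concern questions from \cite{KL}. It is shown there by example that regularity cannot be tested in an arbitrary faithful representation. We prove that a representation can serve as a test if and only if it contains every $E$--infinite irreducible representation (Theorem \ref{t:test}). Thus only the $E$--finite representations can be dropped from Pierrot's criterion. We also prove \cite[Conjecture 5.3]{KL}, which is not addressed in \cite{KL2}.

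Some of the techniques are borrowed. The implication (3)$\Rightarrow$(1) of Theorem \ref{i:auto} rests on Pierrot's theorem. The proof of Theorem \ref{i:ext} adapts the perturbation used by Mingo--Phillips \cite{MinPhi} for Kasparov's stabilization theorem, and the usual proof of the noncommutative Tietze theorem. Nested positive elements like those in Lemma \ref{l:nest} go back to Glimm \cite{Gli}.

The paper is arranged as follows. Section \ref{s:prelim} fixes the notation and characterizes $E$--infinite representations. Section \ref{s:ext} proves the Extension Theorem and applies it to families of differential operators. In Section \ref{s:nonreg} we construct nonregular selfadjoint operators over general $C^*$--algebras. Theorems \ref{i:auto} and \ref{i:all} are deduced in Sections \ref{s:auto} and \ref{s:all}. Section \ref{s:convex}, on $\sA$--convex sets, is independent of the rest.

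\section{Semiregular operators and irreducible representations}\label{s:prelim}

\subsection{Notation and conventions}
Ideals are closed and two--sided, representations are nondegenerate, and symmetric operators are densely defined. Inner products are linear in the second variable. We write $\sL(E,F)$ for the adjointable operators, $\theta_{x,y}=x\inn{y,\cdot}$, and $\Gamma(S)\subset E\oplus E$ for the graph of $S$. A bounded sequence $(y_n)$ in $E$ is \emph{weakly null} if $\|\inn{y_n,u}\|\to0$ for all $u\in E$.

In the proofs of the general theorems in Sections \ref{s:prelim}--\ref{s:all} we take $\sA$ unital, and $H_\sA$ is the standard module with basis $(e_n)$. This is no restriction. Adjoining a unit does not change the operators in $E$. It adds one irreducible representation, which is $E$--finite because the corresponding localization of $E$ is zero. For the others Definition \ref{d:main} is unaffected; in (3) replace $b_n$ by $u_n^*b_nu_n\notin\ker\pi$ with suitable $u_n\in\sA$.

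If $0\le b\le g$ in $\sA$ and $\eps>0$, then $c=(g+\eps)^{-1/2}b^{1/2}$ satisfies
\begin{equation}\label{eq:dom}
 \|c\|\le1,\qquad \|c^*gc-b\|=\eps\|c^*c\|\le\eps .
\end{equation}
Hence a nonempty closed set $P\subset\sA_+$ which is stable under sums and under the maps $b\mapsto c^*bc$ is hereditary. It is therefore the positive cone of the ideal $\{a\mid a^*a\in P\}$.

For a sequence $\mathbf b=(b_n)$ in $\sA_+$ consider the elements which, for each $k$, are limits of finite sums $\sum_{n\ge k}c_n^*b_nc_n$. They form such a set $P$; for sums use disjoint blocks of indices. We call the corresponding ideal the \emph{tail ideal} $\sT(\mathbf b)$. Thus $\pi$ is persistent if and only if $\pi(\sT(\mathbf b))\ne0$ whenever all $\pi(b_n)\neq0$.

Put $\chi_\delta(s)=\min((s/\delta-1)_+,1)$. Let $(y_m)_{m\ge1}$ be a bounded sequence in $E$ and let $L$ be the closed submodule it generates. Then
\begin{equation}\label{eq:k}
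 k=\sum_m2^{-m}\theta_{y_m,y_m}\quad\text{satisfies}\quad kE\subset L,\quad \lim_{\delta\to0}\chi_\delta(k)y=y\quad(y\in L),
\end{equation}
because $\theta_{y_m,y_m}\le2^mk$. In particular $kL$ is dense in $L$.

\subsection{Localizations and quotients}\label{ss:loc}
We use the following standard facts, see \cite[Theorem 3.2 and Chap.~9]{Lan} and \cite[Sec.~2]{KL}.
\begin{itemize}
\item An adjointable operator with closed range has complemented range.
\item A closed semiregular operator $S$ is regular if and only if $\Gamma(S)$ is orthogonally complemented. In that case $S^*$ is regular and $S^{**}=S$.
\item A closed symmetric operator $T$ is selfadjoint and regular if and only if both $T\pm i$ have dense range. In that case they are bijective.
\end{itemize}

For a representation $(\pi,H_\pi)$ let $E^\pi$ be the Hilbert space $E\hat\otimes_\sA H_\pi$. The \emph{localization} $S^\pi$ of a semiregular operator is the closure of $x\otimes\zeta\mapsto Sx\otimes\zeta$. One always has $(S^*)^\pi\subset(S^\pi)^*$. Equality holds if $S^\pi$ is bounded, since $(S^*)^\pi$ is closed and densely defined.

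\begin{theorem}[{Pierrot \cite[Prop.~1.16, Th\'eor\`eme 1.18]{Pie}; see \cite{KL,KL2}}]\label{t:LG}\ 
\begin{enumerate}
\item A submodule $L\subset E$ is dense if $L\otimes H_\pi$ is dense in $E^\pi$ for every irreducible $\pi$.
\item A closed symmetric operator $T$ is selfadjoint and regular if and only if $T^\pi$ is selfadjoint for every irreducible $\pi$.
\item A closed semiregular operator $S$ is regular if and only if $(S^*)^\pi=(S^\pi)^*$ for every irreducible $\pi$.
\end{enumerate}
\end{theorem}
Here (3) follows from (2) by the $2\times2$ matrix argument of \cite[Sec.~2.3]{KL}.

For an ideal $\sI$ let $E_\sI=E/E\sI$, a Hilbert $\sA/\sI$--module. A subscript $\sI$ also denotes the images of vectors and of adjointable operators. A closed submodule $L\subset E$ satisfies $L\cap E\sI=L\sI$, and $L_\sI$ is a closed submodule of $E_\sI$.

If $S$ is closed and semiregular, then $\Gamma(S)_\sI$ is the graph of a closed semiregular operator $S_\sI$, as one sees by pairing with $\dom(S^*)$. We say that $S$ is \emph{regular modulo} $\sI$ if $S_\sI$ is regular. If $\pi(\sI)=0$ then $(S_\sI)^\pi=S^\pi$. If $S$ is regular, then the decomposition $\Gamma(S)\oplus\Gamma(S)^\perp$ passes to the quotient. Thus $S_\sI$ is regular and $(S_\sI)^*=(S^*)_\sI$.

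\subsection{Finite and infinite representations}
Given an irreducible representation $\pi$, we fix a unit vector $\xi\in H_\pi$ and let $\omega=\inn{\xi,\pi(\cdot)\xi}$ be its pure state. Put
\[
 \sU=\{a\in\sA\mid 0\le a\le1,\ \pi(a)\xi=\xi\}.
\]
This set plays the role of the bump functions at a point.

We need two facts from \cite[Secs.~2.8, 2.9]{Dix}. The first is Kadison's transitivity theorem: every unit vector of $H_\pi$ is $\pi(u)\xi$ for a unitary $u\in\sA$. The second is that the kernel of a pure state $\varphi$ of any $C^*$--algebra is
\begin{equation}\label{eq:ker}
 \ker\varphi=\sN+\sN^*,\qquad\sN=\{a\mid\varphi(a^*a)=0\}.
\end{equation}
So $\varphi$ is the only state which vanishes on $\sN$, and $\varphi$ is faithful only if the algebra is $\C$.

\begin{lemma}\label{l:normal}
If $x\in E$ and $\|\pi(\inn{x,x})\|^{1/2}>\delta>0$, then $\inn{xc,xc}\in\sU$ for some $c\in\sA$ with $\|c\|\le1/\delta$.
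\end{lemma}
\begin{proof}
Let $g=\inn{x,x}$. The operator $\pi(\min(g/\delta^2,1))$ fixes a unit vector, which we write as $\pi(u)\xi$ with $u$ unitary. Take $c=\max(g,\delta^2)^{-1/2}u$.
\end{proof}

\begin{lemma}\label{l:unb}
Let $S$ be semiregular with $S^\pi$ unbounded. Then there are $z_n\in\dom(S)$ with $\|z_n\|\le2^{-n}$ and $\inn{Sz_n,Sz_n}\in\sU$. The sequence $(Sz_n)$ is weakly null.
\end{lemma}
\begin{proof}
The vectors $z\otimes\xi$, $z\in\dom(S)$, form a core for $S^\pi$. So there is a $z$ such that $q=4^{-n}\inn{Sz,Sz}-\inn{z,z}$ has $\omega(q)>0$. For $z'=zq_+$ we get
\[
 4^{-n}\inn{Sz',Sz'}=\inn{z',z'}+q_+^3,\qquad\pi(q_+)\ne0 .
\]
Choose $c$ for $Sz'$ by Lemma \ref{l:normal} and put $z_n=z'c$. Then $\inn{z_n,z_n}\le4^{-n}$. The last claim follows from
\begin{equation}\label{eq:summable}
 \|\inn{Sz_n,u}\|\le2^{-n}\|S^*u\|,\qquad u\in\dom(S^*),
\end{equation}
and the density of $\dom(S^*)$.
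\end{proof}

\begin{prop}\label{p:infinite}
The following are equivalent:
\begin{enumerate}
\item $\pi$ is $E$--infinite.
\item $S^\pi$ is unbounded for some semiregular operator $S$ in $E$.
\item There is an $X\in\sL(H_\sA,E)$ with $X^*X=\diag(d_1,d_2,\dots)$ and all $d_n\in\sU$.
\end{enumerate}
If $E$ is countably generated, then $\pi$ is $E$--finite if and only if $k^\pi=1$ for some $k\in\sK(E)$.
\end{prop}
\begin{proof}
$(1)\Rightarrow(2)$. If $h\ge0$ has dense range and $h^\pi$ is not invertible, take the symmetric operator $S=h^{-1}$ with domain $hE$.

$(2)\Rightarrow(3)$. Let $y_n=Sz_n$ be as in Lemma \ref{l:unb} and define $k$ by \eqref{eq:k}. For fixed $\delta$ we have $\chi_\delta(k)y_n\to0$, since $\chi_\delta(k)$ is compact and $(y_n)$ is weakly null. For fixed $n$ we have $\chi_\delta(k)y_n\to y_n$ as $\delta\to0$. Starting with $\delta_0=1$, we can therefore choose alternately $n_m>n_{m-1}$ and $\delta_m<\delta_{m-1}/4$ such that
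\[
 x_m=(\chi_{\delta_m}-\chi_{\delta_{m-1}/2})(k)\,y_{n_m}\quad\text{satisfies}\quad\|x_m-y_{n_m}\|<4^{-m}.
\]
The $m$-th function vanishes outside $(\delta_m,\delta_{m-1})$, so the $x_m$ are mutually orthogonal. By \eqref{eq:summable}, $\sum_m\|\inn{x_m,u}\|<\infty$ for $u\in\dom(S^*)$. Both properties survive when we apply Lemma \ref{l:normal} with $\delta=1/2$ to achieve $\inn{x_m,x_m}\in\sU$. Now $Xe_m=x_m$ defines a contraction. Its adjoint is defined on the dense set $\dom(S^*)$, and hence everywhere.

$(3)\Rightarrow(1)$. Let $\Lambda=\diag(1-2^{-n})$ and $h=1-X\Lambda X^*\ge0$. Then $hX=X(1-\Lambda X^*X)$, and the last factor is diagonal with invertible entries. So $\overline{hE}$ contains $\ran X$, and thus every $z=hz+X\Lambda X^*z$. The unit vector $Xe_n\otimes\xi$ is an eigenvector of $h^\pi$ with eigenvalue $2^{-n}$. Hence $h^\pi$ is not invertible.

Finally, suppose $k^\pi=1$ with $k\in\sK(E)$, and let $h\ge0$ have dense range. Then $\|hk'-k\|<1$ for some $k'\in\sK(E)$. So $h^\pi$ is surjective, hence invertible. Conversely, if $E$ is countably generated, then \eqref{eq:k} provides a compact $k\ge0$ with dense range. If $k^\pi$ is invertible, then $\chi_\delta(k)^\pi=1$ for small $\delta$.
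\end{proof}

\section{An extension theorem for semiregular operators}\label{s:ext}

We begin by checking that the limits \eqref{eq:asymp} form the positive cone of an ideal $\sJ(S)$. The set of these limits is closed and stable under $b\mapsto c^*bc$. If $(x_n)$ is as in \eqref{eq:asymp}, then $(Sx_n)$ is weakly null, because $S^*$ is densely defined. Given a second such sequence $(x_n')$ with limit $b'$, we may thus replace $(x_n)$ by a subsequence so that $\inn{Sx_n,Sx_n'}\to0$. Then $(x_n+x_n')$ yields $b+b'$.

Clearly $S\subset S'$ implies $\sJ(S)\subset\sJ(S')$. The aim of this section is

\begin{theorem}[Extension Theorem]\label{t:ext}
Let $E$ be countably generated.
\begin{enumerate}
\item A closed semiregular operator $S$ in $E$ has a regular restriction if and only if it is regular modulo $\sJ(S)$.
\item A semiregular operator $T$ in $E$ has a regular extension if and only if $T^*$ is regular modulo $\sJ(T^*)$.
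\end{enumerate}
\end{theorem}

\subsection{Two properties of the asymptotic ideal}
Here $E$ may be arbitrary.

\begin{lemma}\label{l:nec}
Let $R$ be regular.
\begin{enumerate}
\item If $S\supset R$ is closed and semiregular, then $S_\sI=R_\sI$ for every ideal $\sI\supset\sJ(S)$.
\item $\sJ(R)=\sJ(R^*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\Gamma(S)=\Gamma(R)\oplus N$ with $N=\Gamma(S)\cap\Gamma(R)^\perp$. It suffices to show that $b=\inn{\nu,\nu}\in\sJ(S)$ for $\nu=(y,Sy)\in N$. Choose $r_n\in\dom(R)$ with $x_n=y-r_n\to0$. Since $\nu\perp(r_n,Rr_n)$,
\[
 g_n:=\inn{x_n,x_n}+\inn{Sx_n,Sx_n}\ge b .
\]
By \eqref{eq:dom} there are contractions $c_n$ with $c_n^*g_nc_n\to b$. Then $x_nc_n\to0$ and $\inn{Sx_nc_n,Sx_nc_n}\to b$.

(2) Let $Q=(1+R^*R)^{-1/2}$, $Q'=(1+RR^*)^{-1/2}$ and $F=RQ$. By \cite[Chap.~9, 10]{Lan}, $\dom(R)=QE$, $F^*F=1-Q^2$, $FQ=Q'F$ and $F^*=R^*Q'$. Suppose $x_n=Qv_n\to0$ and $\inn{Rx_n,Rx_n}\to b$. Then $\inn{v_n,v_n}=\inn{x_n,x_n}+\inn{Rx_n,Rx_n}\to b$. Furthermore $Fx_n=Q'Fv_n\in\dom(R^*)$ tends to $0$, and
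\[
 R^*Fx_n=F^*Fv_n=v_n-Qx_n .
\]
Hence $b\in\sJ(R^*)$. The other inclusion follows by symmetry.
\end{proof}

\subsection{Proof of Theorem \ref{t:ext}}
For regular $R$ the inclusions $T\subset R$ and $R^*\subset T^*$ are equivalent, so (2) follows from (1). The condition in (1) is necessary by Lemma \ref{l:nec}. To prove that it is sufficient, put
\[
 \sJ=\sJ(S),\qquad G=E\oplus E,\qquad\Gamma=\Gamma(S),\qquad N=\Gamma\sJ=\Gamma\cap G\sJ,
\]
and let $j:G\to E$ be the first coordinate. By assumption there is a projection $P\in\sL(G_\sJ)$ onto $\Gamma_\sJ$.

We have to find a complemented submodule of $G$ which lies in $\Gamma$ and has dense image under $j$. Such a submodule is the graph of a regular restriction of $S$; the adjoint of this restriction is densely defined because it contains $S^*$. In Steps 1--3 we assume that $\sA$ and $E$ are separable, and we fix a dense sequence $(g_m)_{m\ge1}$ in $G$.

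\subsubsection*{Step 1: infinitely many copies of $N$ inside the graph}
Let $N^\infty=\bigoplus_{n\ge0}N$. We construct $W\in\sL(N^\infty,G)$ such that
\begin{equation}\label{eq:W}
 \ran W\subset N,\qquad\|W^*W-1\|\le\tfrac12,\qquad\|jW_n\|\le8^{-n},
\end{equation}
where $W_n$ is the restriction of $W$ to the $n$-th summand.

By the stabilization theorem \cite[Theorem 6.2]{Lan} there is an adjointable isometry $N\to H_\sA$. Take the direct sum of countably many copies and renumber the basis vectors by $l\ge0$. We obtain an adjointable isometry $\Theta:N^\infty\to H_\sA$ such that each $f_l=\Theta^*e_l$ lies in a single summand, whose index is at most $l$. Let $\eps_l=8^{-l-1}$, and choose positive contractions $b_l\in\sJ$ with $\|f_lb_l-f_l\|\le\eps_l$.

By the definition of $\sJ$, each $b_l$ is the limit of $\inn{\gamma_n,\gamma_n}$ for a weakly null sequence $\gamma_n\in\Gamma$ with $j\gamma_n\to0$. So we can choose $w_l\in\Gamma$ recursively such that
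\[
 \|jw_l\|,\quad\|\inn{w_l,w_l}-b_l\|,\quad\|\inn{w_l,w_m}\|,\quad\|\inn{w_l,g_m}\|\ \le\ \eps_l\qquad(m<l).
\]
The Gram matrix of the $w_l$ differs from $\diag(b_l)$ by at most $\sum_l(2l+1)\eps_l<1/4$ in norm. Thus $Ye_l=w_l$ defines a bounded map $Y:H_\sA\to G$. Its adjoint is defined on all $g_m$, and hence everywhere.

Put $W=Y\Theta$. Since
\[
 \|\Theta^*\diag(b_l)\Theta-1\|=\Bigl\|\sum_l\theta_{f_lb_l-f_l,f_l}\Bigr\|\le\sum_l\eps_l<\tfrac14,
\]
we get the second property in \eqref{eq:W}. The third follows from $\|jW_n\|\le\sum_{l\ge n}\eps_l$. The first follows from $\ran Y\subset\Gamma$ and $N^\infty=N^\infty\sJ$.

As $W$ is bounded below, there is a projection $Q\in\sL(G)$ onto its range. Note that $Q_\sJ=0$.

\subsubsection*{Step 2: lifting $P$}
We construct $C\in\sL(G)$ with
\begin{equation}\label{eq:C}
 0\le C\le1,\qquad CG\subset\Gamma,\qquad C_\sJ=P .
\end{equation}
Define $k\in\sK(G)$ by \eqref{eq:k} with $L=\Gamma$. Then $k_\sJ$ vanishes on $\ker P$, so $\chi_\delta(k)_\sJ\to P$ pointwise as $\delta\to0$. For a sequence $\delta_n\downarrow0$ put
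\[
 p_0=\chi_{\delta_1}(k)^{1/2},\qquad p_n=\bigl(\chi_{\delta_{n+1}}(k)-\chi_{\delta_n}(k)\bigr)^{1/2}.
\]
If $\delta_n$ decreases fast enough, then $\|(p_ng_m)_\sJ\|<2^{-n}$ for $1\le m\le n$.

When $u$ runs through an approximate unit of the ideal $\sK(G\sJ)\subset\sK(G)$, we have $\|(1-u)g\|\to\|g_\sJ\|$ for all $g\in G$. So there are positive contractions $u_n\in\sK(G\sJ)$ with $\|(1-u_n)p_ng_m\|<2^{-n}$ for $1\le m\le n$. Put
\[
 C=\sum_{n\ge0}p_n(1-u_n)p_n .
\]
The partial sums lie between $0$ and $1$ and converge on each $g_m$. Hence they converge pointwise to a selfadjoint element of $\sL(G)$. It satisfies \eqref{eq:C}, because $p_nG\subset\Gamma$ and $\sum_n(p_n^2)_\sJ=P$.

\subsubsection*{Step 3: the regular restriction}
Let $V_0=(1-Q)C|_\Gamma:\Gamma\to G$. This contraction is adjointable, with adjoint $C(1-Q):G\to\Gamma$. Its range lies in $\Gamma$ and is orthogonal to $\ran W$. For $\gamma\in\Gamma$ both $V_0\gamma-\gamma$ and $V_0^*V_0\gamma-\gamma$ lie in $N$. Therefore $Z=(1-V_0^*V_0)^{1/2}\in\sL(\Gamma)$ has range in $N$, and we regard it as an element of $\sL(\Gamma,N)$.

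By \eqref{eq:k} there is a contraction $k'\in\sL(N,G)$ whose range is a dense subset of $N$. Define an adjointable map $V:\Gamma\oplus\bigoplus_{n\ge1}N\to G$ by
\[
 V(\gamma,y_1,y_2,\dots)=V_0\gamma+W(Z\gamma,y_1,y_2,\dots)+\sum_{n\ge1}4^{-n}k'y_n .
\]
Call the sum of the first two terms $V'$. These terms are orthogonal, so $V'^*V'\ge1/2$ by \eqref{eq:W} and $V_0^*V_0+Z^*Z=1$. Moreover $\|V-V'\|\le1/3<2^{-1/2}$. Thus $V$ is bounded below, and $\ran V\subset\Gamma$ is complemented in $G$.

Placing $4^ny$, for $y\in N$, in the $n$-th summand shows that $\ran jV$ contains $jk'y+4^njW_ny$. By \eqref{eq:W} this tends to $jk'y$ as $n\to\infty$. So the closure of $\ran jV$ contains $jN$. Since $V(\gamma,0)-\gamma\in N$, it also contains $j\Gamma=\dom(S)$. This settles the separable case.

\subsubsection*{Step 4: the general case}
By assumption, each $g\in G$ can be written as $g=\gamma+\gamma'$ with $\gamma\in\Gamma$ and $\inn{\gamma',\Gamma}\subset\sJ$. We choose a separable unital $C^*$--subalgebra $\sA_0\subset\sA$ and a separable Hilbert $\sA_0$--module $E_0\subset E$ containing generators of $E$. With $G_0=E_0\oplus E_0$ we require:
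\begin{itemize}
\item[(a)] The images under $j$ of $\Gamma(S)\cap G_0$ and $\Gamma(S^*)\cap G_0$ are dense in $E_0$. Thus $\Gamma\cap G_0$ is the graph of a closed semiregular operator $S_0$ in $E_0$.
\item[(b)] $\sJ\cap\sA_0\subset\sJ(S_0)$.
\item[(c)] For a dense set of $g\in G_0$ one can take $\gamma\in G_0$ in the decomposition above.
\end{itemize}
Each requirement asks for countably many vectors for every member of a countable dense set. So we start with the generators, adjoin such vectors and their inner products, repeat this countably often, and take the closure of the union. For (b), recall that an ideal in the closure of an increasing union of $C^*$--algebras is the closure of its intersection with the union.

By (b) and (c), $S_0$ is regular modulo $\sJ(S_0)$. Hence $G_0=L\oplus L^\perp$ with $L\subset\Gamma$ and $jL$ dense in $E_0$. The closed spans of $L\sA$ and $L^\perp\sA$ are orthogonal and have dense sum, so their sum is $G$. The first of them is the required submodule. \qed

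\subsection{Application: families of differential operators}
Let $M\to Y$ be a surjective submersion of second countable manifolds, with a smooth positive density along the fibers. Let $E$ be the Hilbert $C_0(Y)$--module obtained by completing the compactly supported smooth sections of a hermitian vector bundle over $M$. For a differential operator $D$ along the fibers let $D_{\min}$ be its closure. Put $D_{\max}=(D^t_{\min})^*$, where $D^t$ is the formal adjoint.

\begin{cor}\label{c:diff}
Suppose that $D$ has order $m\ge1$ and that its principal symbol $\sigma_D$ does not vanish identically on any fiber. Then for every closed $C_0(Y)$--linear operator $S$ with $D_{\min}\subset S\subset D_{\max}$ there are regular operators $R_1\subset S\subset R_2$.
\end{cor}
\begin{proof}
Let $y\in Y$. Choose a real smooth function $f$ and a compactly supported smooth section $u$ such that $v=\sigma_D(df)u$ is nonzero on the fiber over $y$. Then $x_n=n^{-m}e^{inf}u\to0$ and $\inn{Dx_n,Dx_n}\to\inn{v,v}$, and this limit is positive at $y$. Hence $\sJ(S)=C_0(Y)$. The same argument applies to $S^*\supset D^t_{\min}$. The conditions of Theorem \ref{t:ext} now concern the zero module, so they hold.
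\end{proof}

Neither ellipticity nor local triviality of the family is needed. We do not claim that $R_1$ and $R_2$ lie between $D_{\min}$ and $D_{\max}$.

\section{Nonregular selfadjoint operators over general $C^*$--algebras}\label{s:nonreg}

The examples in \cite{Hil}, \cite{Pal1} and \cite[Sec.~6]{KL} let a boundary condition depend discontinuously on a point of a space. By construction they have regular extensions. We need examples which exist over noncommutative algebras and have a small asymptotic ideal.

\begin{theorem}\label{t:nonreg}
Let $\pi$ be an $E$--infinite irreducible representation. Let $\sI\subset\ker\pi$ be an ideal such that $\pi$ is not discrete as a representation of $\sA/\sI$, and let $\mathbf b$ be a sequence in $\sA_+\setminus\ker\pi$. Then there is a selfadjoint operator $T$ in $E$ such that
\begin{enumerate}
\item $T_\sI$ is not a regular selfadjoint operator; in particular $T$ is not regular;
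\item $\sJ(T)\subset\sT(\mathbf b)$.
\end{enumerate}
If $\sA$ is separable, then for a suitable $\mathbf b$ one has in addition:
\begin{enumerate}
\item[(3)] $T^\sigma$ is selfadjoint for every representation $\sigma$ which does not contain $\pi$.
\end{enumerate}
\end{theorem}
Here and below, ``$\sigma$ contains $\pi$'' means that $\pi$ is equivalent to a subrepresentation of $\sigma$.

\subsection{Nested bump functions}

\begin{lemma}\label{l:nest}
Let $\pi$ and $\sI$ be as in the Theorem, and let $\beta_1,\beta_2,\ldots\in\sU$. Then there are $X\in\sL(H_\sA,E)$ and elements $d_n,a_n,t_n\in\sU$, $w_n\in\sA\setminus\sI$ such that $X^*X=\diag(d_n)$ and
\begin{enumerate}
\item $d_na_m=a_m$ for $m\ge n$, and $a_na_m=a_m$ for $m>n$;
\item $a_mw_n=w_n$ for $m<n$, and $a_mw_n=0$ for $m\ge n$;
\item $d_n\le2t_n\beta_nt_n$, and $\|(1-\beta_n)a_n\|\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
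Let $X_0$ be as in Proposition \ref{p:infinite}(3), and put $t_1=1$. Given $t_n\in\sU$, put $y=X_0e_n\,\beta_nt_n$ and $g=\inn{y,y}$. Then $g\in\sU$ and $g\le t_n\beta_n^2t_n$. Define
\[
 Xe_n=y\,\max(g,\tfrac12)^{-1/2},\qquad d_n=\inn{Xe_n,Xe_n}=\min(2g,1)\le 2t_n\beta_nt_n .
\]
Let $\eps=2^{-n}$, $g_1=\eps^{-1}(g-1+\eps)_+\in\sU$ and $\sB=\overline{g_1\sA g_1}$. Then $\sB\subset\overline{t_n\sA t_n}$, and $d_n$ acts as a unit on $\sB$.

The image of $\sB$ in $\sA/\sI$ is a hereditary subalgebra on which $\omega$ induces a pure state. It is not one--dimensional, since $\pi$ is not discrete for $\sA/\sI$. By \eqref{eq:ker} this state is not faithful. So there is an $s\in\sB$ with $0\le s\le1$, $\omega(s)=0$ and $\|s+\sI\|=1$. Put
\begin{gather*}
 w_n=(2s-1)_+,\qquad g_2=(1-2s)_+\,g_1\,(1-2s)_+,\\
 a_n=\min(2g_2,1),\qquad t_{n+1}=(2g_2-1)_+ .
\end{gather*}
These elements lie in $\sB$. The first is not in $\sI$, and the other three are in $\sU$. Furthermore $a_nt_{n+1}=t_{n+1}$ and $a_nw_n=t_{n+1}w_n=0$.

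For $m>n$ the elements $a_m$ and $w_m$ lie in $\overline{t_{n+1}\sA t_{n+1}}\subset\sB$. This gives (1) and (2). The operator $X$ is adjointable, being the product of $X_0$ and a bounded diagonal operator.

It remains to estimate $(1-\beta_n)a_n$. Represent $\sA$ faithfully and let $v$ be a unit vector in the range of $a_n$. Since $a_n\in\sB$,
\[
 1\ge\|t_nv\|^2\ge\|\beta_nt_nv\|^2\ge\inn{v,gv}\ge1-\eps .
\]
As $(1-r)^2\le1-r^2$ on $[0,1]$, both $v-t_nv$ and $(1-\beta_n)t_nv$ have norm at most $\sqrt\eps$. Hence $\|(1-\beta_n)v\|\le2\sqrt\eps$.
\end{proof}

\subsection{Construction of the operator}
By Lemma \ref{l:normal}, applied to $b_n^{1/2}\in\sA$, there are $c_n$ with $\beta_n=c_n^*b_nc_n\in\sU$. We take $\beta_n=b_n$ if $b_n\in\sU$. Apply Lemma \ref{l:nest} and put
\[
 d=X^*X,\qquad\alpha_n=a_{2n+2},\qquad w_n'=w_{2n+2}\qquad(n\ge0).
\]
Then $d_{2n-1}$ and $d_{2n}$ act as units on $\alpha_m$ for $m\ge n-1$.

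Define an operator $M$ in $H_\sA$ by
\begin{equation}\label{eq:M}
 (Mz)_n=2^n\alpha_nz_n+(\alpha_{n-1}-\alpha_n)(z_1+\dots+z_{n-1}),\qquad n\ge1 .
\end{equation}
Its domain consists of the finitely supported sequences with $\sum_nz_n=0$; for these $Mz$ is finitely supported as well. The domain is dense, because for $a\in\sA$
\begin{equation}\label{eq:spread}
 e_la-\frac1K\sum_{r=l+1}^{l+K}e_ra\ \longrightarrow\ e_la\qquad(K\to\infty).
\end{equation}
The rows of $M$ are finite, so $\dom(M^*)$ contains all finitely supported sequences. Thus $M$ is semiregular. Since $M^{***}=M^*$, the operator
\[
 D=\begin{pmatrix}0&M^*\\M^{**}&0\end{pmatrix}
\]
is selfadjoint in $F=H_\sA\oplus H_\sA$. We identify $F$ with the domain of $X$ by sending the $n$-th basis vectors of the two summands to $e_{2n-1}$ and $e_{2n}$. We claim that
\begin{equation}\label{eq:supp}
 (1-d)F\subset\ker D,\qquad dD=D .
\end{equation}
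The range of $M$ is fixed by $\diag(d_{2n})$, which gives the first statement for the second summand. For the first summand take $a\in(1-d_{2l-1})\sA$ in \eqref{eq:spread}. The columns of $M$ with index $\ge l$ involve only $\alpha_m$ with $m\ge l$, so the approximating vectors lie in $\ker M$. Thus $e_la\in\ker M^{**}$. Since $\ker D$ is closed, the first statement follows. The second is a consequence of the first and the symmetry of $D$.

Now put
\[
 T=XDX^*,\qquad\dom(T)=\{z\in E\mid X^*z\in\dom(D)\}.
\]
From \eqref{eq:supp} we obtain
\begin{equation}\label{eq:inter}
 (1-XX^*)E\subset\ker T,\qquad XD\subset TX,\qquad X^*T=DX^* .
\end{equation}
Writing $z=(1-XX^*)z+X(X^*z)$ we see that $\dom(T)$ is dense. Clearly $T$ is symmetric. If $z\in\dom(T^*)$ and $u\in\dom(D)$, then
\[
 \inn{Du,X^*z}=\inn{TXu,z}=\inn{u,X^*T^*z}.
\]
So $X^*z\in\dom(D^*)=\dom(D)$, and $T$ is selfadjoint.

\subsection{Proof of Theorem \ref{t:nonreg}}

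\subsubsection*{(1)}
Suppose that $T_\sI$ is selfadjoint and regular, so that $T_\sI\pm i$ are surjective. By \eqref{eq:inter} the range of $D_\sI\pm i$ contains $dF_\sI$, and by \eqref{eq:supp} it contains $(1-d)F_\sI$. Hence $D_\sI$ is selfadjoint and regular, and we may form
\[
 B=\tfrac12\bigl((D_\sI+i)^{-1}+(D_\sI-i)^{-1}\bigr)\in\sL(F_\sI).
\]

Fix $n\ge2$. Let $M_n$ be the scalar matrix obtained from \eqref{eq:M} by substituting $1$ for $\alpha_m$ if $m<n$, and $0$ if $m\ge n$:
\[
 M_nz=(2z_1,\ 4z_2,\ \dots,\ 2^{n-1}z_{n-1},\ z_1+\dots+z_{n-1},\ 0,\ \dots).
\]
Let $D_n$ be the bounded selfadjoint operator on $\ell^2\oplus\ell^2$ with off--diagonal entries $M_n^*$ and $M_n$. By Lemma \ref{l:nest}(2),
\[
 D(vw_n')=(D_nv)\,w_n'
\]
for $v$ in a dense subspace of $\ell^2\oplus\ell^2\subset F$. Since $D$ is closed, this holds for all $v\in\ell^2\oplus\ell^2$. Consequently, in $F_\sI$,
\[
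 (Bv)\,w_n'=B(vw_n')=\bigl(D_n(1+D_n^2)^{-1}v\bigr)\,w_n' .
\]
Take $v=(e_1,0)$, and let $y_n\in\sA/\sI$ be the $n$-th coordinate of the second component of $Bv$. Then
\[
 y_nw_n'=\kappa_nw_n'\quad\text{in }\sA/\sI,\qquad\kappa_n=\inn{M_n^*e_n,(1+M_n^*M_n)^{-1}e_1}.
\]
Here $M_n^*e_n=\mathbf 1:=e_1+\dots+e_{n-1}$. On $\C^{n-1}$ we have $1+M_n^*M_n=\Delta+\theta_{\mathbf 1,\mathbf 1}$ with $\Delta=\diag(1+4^l)$. The inversion formula for rank one perturbations gives
\[
 \kappa_n=\frac{\inn{\mathbf 1,\Delta^{-1}e_1}}{1+\inn{\mathbf 1,\Delta^{-1}\mathbf 1}}\ge\frac{1/5}{1+1/3}=\frac3{20}.
\]
As $w_n'\notin\sI$, it follows that $\|y_n\|\ge3/20$ for all $n\ge2$. This is impossible for the coordinates of a vector in $H_{\sA/\sI}$.

\subsubsection*{(2)}
Let $z_m\to0$ and $\inn{Tz_m,Tz_m}\to b$. The sequence $v_m=X^*Tz_m$ is weakly null, so each coordinate $v_{m,n}$ tends to $0$ as $m\to\infty$. Moreover $Tz_m=Xv_m$, and so
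\[
 \inn{Tz_m,Tz_m}=\sum_nv_{m,n}^*d_nv_{m,n}.
\]
For each $k$, the element $b$ is therefore a limit of finite sums $\sum_{n\ge k}v_{m,n}^*d_nv_{m,n}$. By Lemma \ref{l:nest}(3), each of these is dominated by a finite sum $\sum_{n\ge k}r_n^*b_nr_n$. Now \eqref{eq:dom} shows that $b\in\sT(\mathbf b)$.

\subsubsection*{(3)}
Let $\sA$ be separable and let $\sN$ be the left kernel of $\omega$. Choose a strictly positive contraction $s$ in the $C^*$--algebra $\sN\cap\sN^*$, and put $b_n=1-s\in\sU$ for all $n$. If $\sigma(s)$ annihilates a unit vector, then the state of this vector vanishes on $\sN$. It then equals $\omega$, and $\sigma$ contains $\pi$.

So if $\sigma$ does not contain $\pi$, then $\sigma(s)$ has dense range. Since $\|a_ns\|\to0$ by Lemma \ref{l:nest}(3), $\sigma(a_n)\to0$ strongly. The spaces $K_n=\ker\sigma(\alpha_n)\supset\ran\sigma(1-\alpha_{n-1})$ therefore increase to a dense subspace of $H_\sigma$. They are invariant under all $\sigma(\alpha_m)$.

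On $\ell^2\otimes K_n$ the matrix \eqref{eq:M} has only finitely many nonzero entries. Hence the closed operator $D^\sigma$ restricts to a bounded selfadjoint operator on $(\ell^2\oplus\ell^2)\otimes K_n$. So $D^\sigma\pm i$ have dense range. By \eqref{eq:inter} the closure of $\ran(T^\sigma\pm i)$ contains the ranges of $X^\sigma$ and of $(1-XX^*)^\sigma$, and thus all of $E^\sigma$. \qed

\section{Automatic regularity}\label{s:auto}

\subsection{Proof of Theorem \ref{i:auto}}
The implication $(1)\Rightarrow(2)$ is trivial, and $(2)\Rightarrow(3)$ follows from Theorem \ref{t:nonreg} with $\sI=0$.

Assume (3). Let $S$ be closed and semiregular and let $\pi$ be irreducible. By Theorem \ref{t:LG} it is enough to show that $(S^\pi)^*\subset(S^*)^\pi$. If $\pi$ is $E$--finite, then $S^\pi$ is bounded by Proposition \ref{p:infinite}, and we are done.

Otherwise $\pi$ is discrete. Let $e$ be as in Definition \ref{d:main} and take $\xi$ in the range of $\pi(e)$. Then $eae=\omega(a)e$ for $a\in\sA$, so $x\mapsto x\otimes\xi$ identifies $Ee$ with $E^\pi$. Let $y\in Ee$ be in the domain of $(S^\pi)^*$, with image $y'\in Ee$. This means that
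\[
 c(x):=\inn{y,Sx}-\inn{y',x}\in e\sA
\]
vanishes for $x\in\dom(S)e$. For arbitrary $x\in\dom(S)$ we have $x\,c(x)^*\in\dom(S)e$, and hence $c(x)c(x)^*=c(x\,c(x)^*)=0$. So $y\in\dom(S^*)$. \qed

\begin{remark}
1. A countably generated module over $C_0(Y)$ is a continuous field of Hilbert spaces. Regularity is automatic if and only if the fibers over the non--isolated points of $Y$ are finite--dimensional.

2. The $C^*$--algebra of the connected $ax+b$ group has an ideal isomorphic to two copies of the compact operators, with quotient $C_0(\R)$. So every closed semiregular operator on it is regular. On the $C^*$--algebra of the Heisenberg group there are nonregular selfadjoint operators, since the Schr\"odinger representations are infinite and not discrete.
\end{remark}

\subsection{Application: representations which detect regularity}

\begin{theorem}\label{t:test}
For a Hilbert $\sA$--module $E$ and a representation $\sigma$ of $\sA$ the following are equivalent:
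\begin{enumerate}
\item Every closed symmetric operator $T$ in $E$ with $T^\sigma$ selfadjoint is selfadjoint and regular.
\item $\sigma$ contains every $E$--infinite irreducible representation.
\end{enumerate}
\end{theorem}
\begin{proof}
$(2)\Rightarrow(1)$. Let $\pi$ be irreducible. If it is $E$--infinite, then $T^\pi$ is a direct summand of $T^\sigma$. If it is $E$--finite, then $T^\pi$ is bounded. In both cases $T^\pi$ is selfadjoint, and Theorem \ref{t:LG} applies.

$(1)\Rightarrow(2)$. Suppose that $\sigma$ does not contain the $E$--infinite representation $\pi$. Choose $h\ge0$ with dense range and a unit vector $\eta\in E^\pi\setminus\ran h^\pi$. Consider the closed submodule
\[
 L=\{x\in E\mid x\otimes H_\pi\perp\eta\}.
\]
We claim that if a unit vector $v\in E^\rho$ is orthogonal to $L\otimes H_\rho$, then $\rho$ contains $\pi$, and that $v\in\C\eta$ in case $\rho=\pi$.

The algebra $\sK(E)$ acts irreducibly on $E^\pi$ \cite[Chap.~3]{RaeWil}, so $\eta$ defines a pure state $\varphi$ of it. If $k\in\sK(E)$ and $k^\pi\eta=0$, then $k^*E\subset L$, and therefore $k^\rho v=0$. By \eqref{eq:ker} the state of $v$ equals $\varphi$. For $\rho=\pi$ this forces $v\in\C\eta$. In general write $\tau_x\zeta=x\otimes\zeta$. Then
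\[
 \inn{\tau_x^*\eta,\tau_y^*\eta}=\varphi(\theta_{x,y})=\inn{\tau_x^*v,\tau_y^*v},
\]
so $\tau_x^*\eta\mapsto\tau_x^*v$ extends to an isometry $H_\pi\to H_\rho$ which intertwines $\pi$ and $\rho$. This proves the claim.

All localizations of $h$ are injective, and $\eta\notin\ran h^\pi$. So the claim shows that $hL\otimes H_\rho$ is dense in $E^\rho$ for every irreducible $\rho$. By Theorem \ref{t:LG}, $hL$ is dense in $E$. Thus $T=h^{-1}|_{hL}$ is closed and symmetric, and
\[
 \Gamma(T^\rho)=\bigl\{(h^\rho v,v)\bigm| v\in\overline{L\otimes H_\rho}\bigr\}.
\]
By the claim, $T^\sigma=(h^\sigma)^{-1}$ is selfadjoint. But $T^\pi$ is a proper restriction of $(h^\pi)^{-1}$, so (1) fails.
\end{proof}

\begin{remark}
For separable $\sA$ it hardly helps to know in advance that $T$ is selfadjoint. By Theorems \ref{t:nonreg} and \ref{t:LG}, for each $E$--infinite and nondiscrete $\pi$ there is a selfadjoint operator whose only non--selfadjoint irreducible localization, up to equivalence, is the one at $\pi$.
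\end{remark}

\section{Regular extensions and pure infiniteness}\label{s:all}

The next result contains Theorem \ref{i:all}.

\begin{theorem}\label{t:all}
For a countably generated Hilbert $\sA$--module $E$ the following are equivalent:
\begin{enumerate}
\item For every closed semiregular operator $S$ there are regular operators $R_1\subset S\subset R_2$.
\item Every semiregular operator has a regular extension.
\item Every selfadjoint operator has a regular extension.
\item Every $E$--infinite irreducible representation of $\sA$ is persistent.
\end{enumerate}
\end{theorem}

\begin{remark}
In the situation of (1) we have $\Gamma(R_2)=\Gamma(R_1)\oplus N$ and $\Gamma(S)=\Gamma(R_1)\oplus L$ for a closed submodule $L\subset N$. The operator $S$ is regular if and only if $L$ is complemented in $N$. One may view $N$ as a module of boundary values and $L$ as a boundary condition. So (4) characterizes the modules in which all nonregular operators arise from boundary conditions, as those of \cite[Sec.~6]{KL} do.
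\end{remark}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear.

\subsubsection*{$(3)\Rightarrow(4)$}
Let $\pi$ be $E$--infinite and not persistent. Then there is a sequence $\mathbf b$ in $\sA_+\setminus\ker\pi$ whose tail ideal $\sI=\sT(\mathbf b)$ lies in $\ker\pi$.

We first show that $\pi$ is not discrete for $\sA/\sI$. Suppose that $e\in\sA/\sI$ is a projection as in Definition \ref{d:main}(2), and lift it to $b\in\sA_+$. Fix $k$. By irreducibility, $\pi(b_k^{1/2}ab)\ne0$ for some $a\in\sA$. Then $ba^*b_kab$ maps to a nonzero positive multiple of $e$. Hence $b\le c^*b_kc+r$ for some $c\in\sA$ and $r\in\sI_+$. Approximate $r$ by finite sums $\sum_{n>k}c_n^*b_nc_n$ and use \eqref{eq:dom}. We find that $b$ is a limit of such sums over $n\ge k$. As $k$ was arbitrary, $b\in\sI$, which contradicts $e\ne0$.

Now let $T$ be the operator from Theorem \ref{t:nonreg}, and suppose that $T\subset R$ with $R$ regular. Then $R^*\subset T\subset R$, and by Lemma \ref{l:nec}(2)
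\[
 \sJ(R)=\sJ(R^*)\subset\sJ(T)\subset\sI .
\]
Lemma \ref{l:nec}(1), applied to $R^*\subset R$, gives $(R^*)_\sI=T_\sI=R_\sI$. So $T_\sI$ is selfadjoint and regular, contrary to Theorem \ref{t:nonreg}.

\subsubsection*{$(4)\Rightarrow(1)$}
By Theorem \ref{t:ext}, applied to $S$ and $S^*$, it suffices to show that every closed semiregular $S$ is regular modulo $\sJ(S)$. By Theorem \ref{t:LG} this holds if $S^\pi$ is bounded for every irreducible $\pi$ with $\pi(\sJ(S))=0$.

So let $S^\pi$ be unbounded. Then $\pi$ is $E$--infinite, and hence persistent. Take $z_n$ and $y_n=Sz_n$ from Lemma \ref{l:unb}. Since $(y_n)$ is weakly null, we may pass to a subsequence with
\begin{equation}\label{eq:offdiag}
 \sum_{m\ne n}\|\inn{y_m,y_n}\|<\infty .
\end{equation}
Let $f(s)=(2s-1)_+$ and $f_1(s)=(f(s)/s)^{1/2}$, so that $f_1^2\le2f$. Put $b_n=f(\inn{y_n,y_n})\in\sU$. We show that $\sT(\mathbf b)\subset\sJ(S)$. By persistence this gives $\pi(\sJ(S))\ne0$, which finishes the proof.

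Let $b\in\sT(\mathbf b)_+$. For each $k$ choose a finite sum $\sum_{n\ge k}c_{k,n}^*b_nc_{k,n}$ within $1/k$ of $b$. The elements $r_{k,n}=f_1(\inn{y_n,y_n})c_{k,n}$ satisfy
\[
 r_{k,n}^*\inn{y_n,y_n}r_{k,n}=c_{k,n}^*b_nc_{k,n},\qquad\|r_{k,n}\|^2\le2(\|b\|+1).
\]
Therefore $x_k=\sum_{n\ge k}z_nr_{k,n}\to0$, and $\inn{Sx_k,Sx_k}\to b$ by \eqref{eq:offdiag}.
\end{proof}

\subsection{Simple algebras}
A simple $C^*$--algebra is \emph{elementary} if it is isomorphic to the compact operators on a Hilbert space. It is \emph{purely infinite} if it is not $\C$ and, for all $a,b\in\sA_+$ with $a\ne0$, the element $b$ is a limit of elements $c^*ac$, cf. \cite{KirRor}.

\begin{cor}\label{c:simple}
Let $\sA$ be simple, and let $E\neq0$ be countably generated with $\sK(E)$ nonunital.
\begin{enumerate}
\item Every selfadjoint operator in $E$ is regular if and only if $\sA$ is elementary.
\item The conditions of Theorem \ref{t:all} hold if and only if $\sA$ is elementary or purely infinite.
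\end{enumerate}
\end{cor}
\begin{proof}
Every irreducible representation $\pi$ is faithful, and it is $E$--infinite by Proposition \ref{p:infinite}. It is discrete if and only if $\sA$ is elementary, which proves (1).

A discrete representation is persistent, because $e=c_n^*b_nc_n$ for suitable $c_n$. If $\sA$ is purely infinite, then persistence is immediate from the definitions.

Conversely, let $\pi$ be persistent and $\sA$ nonelementary, and let $0\ne a\in\sA_+$. The algebra $\overline{a\sA a}$ is infinite--dimensional, so it contains a sequence $\mathbf b$ of mutually orthogonal nonzero positive elements. By persistence and simplicity, $\sT(\mathbf b)=\sA$. A finite sum $\sum c_n^*b_nc_n$ equals $y^*y$ with $y=\sum b_n^{1/2}c_n\in\overline{a^{1/2}\sA}$, so it is a limit of elements $c^*ac$. The same is then true of every $b\in\sA_+$.
\end{proof}

For example, over a Cuntz algebra every semiregular operator in $H_\sA$ has a regular extension. Over an irrational rotation algebra, or the reduced $C^*$--algebra of a nonabelian free group, there is a selfadjoint operator in $H_\sA$ which has none.

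\subsection{Commutative algebras}
Let $\sA=C_0(Y)$ with $Y$ metrizable, and let $y\in Y$. If the supports of the $b_n$ shrink to $y$, then the elements of $\sT(\mathbf b)$ vanish away from $y$. So evaluation at $y$ is persistent only if $y$ is isolated. The two parts of Pal's question therefore have the same answer for countably generated modules over such algebras. In particular the module $C([0,1],\ell^2)$ of Hilsum's example also carries a selfadjoint operator without a regular extension.

We do not know what replaces Theorems \ref{t:ext} and \ref{t:all} for modules which are not countably generated.

\section{Pure states and $\sA$--convex sets}\label{s:convex}

In this section $\sA$ need not be unital, and $\sA^+$ is $\sA$ with a unit adjoined if it has none. Following \cite[Def.~5.1]{KL}, a \emph{partition of unity} consists of $\varrho_1,\dots,\varrho_{n-1}\in\sA$ and $\varrho_n\in\sA^+$ with $\sum\varrho_l^*\varrho_l=1$. A set $K\subset\sA$ is \emph{$\sA$--convex} if $\sum\varrho_l^*a_l\varrho_l\in K$ for all $a_l\in K$ and all partitions of unity.

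Kaad and Lesch conjectured that a closed $\sA$--convex subset of $\sA_+$ which does not contain $0$ is separated from $0$ by a pure state, and they proved this for commutative $\sA$. The general case has a short proof. For related results on $C^*$--convex sets see Magajna \cite{Mag}.

\begin{prop}
Let $K\subset\sA_+$ be nonempty and $\sA$--convex, and let $0<\eps<\inf_{a\in K}\|a\|$. Then there is an irreducible representation $\pi$ with $\pi(a)\ge\eps$ for all $a\in K$. Every vector state of $\pi$ is thus a pure state which is at least $\eps$ on $K$.
\end{prop}
\begin{proof}
Consider the ideal of $\sA^+$ generated by the elements $(\eps-a)_+$, $a\in K$. If it is proper, take an irreducible representation $\pi$ of the quotient. Then $\pi(a)\ge\eps$ for $a\in K$. In particular $\pi$ is nonzero on $\sA$, so its restriction to $\sA$ is irreducible.

Otherwise there is a finite sum $1=\sum_l\varrho_l^*\varrho_l$ with $\varrho_l=(\eps-a_l)_+c_l$, $a_l\in K$ and $c_l\in\sA^+$. By functional calculus $\varrho_l^*a_l\varrho_l\le\eps\varrho_l^*\varrho_l$. For a positive contraction $u\in\sA$, the elements $\varrho_lu$ and $\varrho=(1-u^2)^{1/2}$ form a partition of unity. Hence
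\[
 \sum_lu\varrho_l^*a_l\varrho_lu+\varrho a_1\varrho\in K .
\]
This element has norm at most $\eps+\|\varrho a_1\varrho\|$, and the bound tends to $\eps$ as $u$ runs through an approximate unit. This contradicts the choice of $\eps$.
\end{proof}

\end{document}
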